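\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, linktocpage, citecolor = purple, linkcolor = blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfu}{\mathbf{u}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\let\div\relax
\DeclareMathOperator{\div}{div}

\title{Brill--Noether existence for graphs with small blocks}
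\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Baker's Brill--Noether existence conjecture, in every rank and with the exact bound $\rho\geq 0$, for all finite graphs of genus $g$ whose blocks have genus at most $\sqrt{g}/3$. In a fixed rank $r$ the blocks may have genus up to $g/(3r+3)$. Nothing is assumed about the structure of the blocks or about the way they are joined. The proof rests on an integral form of Jacobi inversion: whenever $p,q\geq 0$ and $p+q\geq g$, every divisor class of degree $p-q$ on a finite graph of genus $g$ is a difference of effective divisors of degrees $p$ and $q$. The conjecture for arbitrary graphs remains open.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Divisors on finite graphs behave in many respects like divisors on algebraic curves. They satisfy a Riemann--Roch theorem, and they control the ways in which linear series on curves degenerate. The existence of special divisors is a conspicuous gap in this analogy.

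Let $G$ be a finite connected graph without loops, possibly with multiple edges, and let $g=g(G)=|E(G)|-|V(G)|+1$ be its \emph{genus}. Write $r(D)$ for the Baker--Norine rank of a divisor $D$ on $G$, and
\begin{equation*}
\rho(g,r,d)=g-(r+1)(g-d+r)
\end{equation*}
for the \emph{Brill--Noether number}. The following is equivalent to \cite[Conjecture 3.9 (1)]{Baker}.

\begin{conjecture*}[Baker]
If $r,d\geq 0$ and $\rho(g,r,d)\geq 0$, then $G$ has a divisor of degree $d$ and rank at least $r$.
\end{conjecture*}

For metric graphs, Baker deduces the corresponding statement from the classical existence theorem by specialization \cite[Theorem 3.20]{Baker}, and Draisma and Vargas \cite{DraismaVargas} give a combinatorial proof in rank one. These arguments produce a divisor on some subdivision of $G$. There is in general no way back to $G$: van Dobben de Bruyn, Smit, and van der Wegen \cite{DSW} show that subdividing can lower the gonality.

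Atanasov and Ranganathan \cite{AtanasovRanganathan} prove the conjecture for $g\leq 5$, and Manjunath \cite{Manjunath} obtains an approximate version from covering radii of lattices. It can also be checked on families whose special divisors are known explicitly, most notably on chains of cycles \cite{CDPR, Pflueger_special}. In general it is open, even for $r=1$ (see \cite[Section 7]{MavaniPflueger}).

\subsection*{Graphs with small blocks}
A \emph{block} of $G$ is a maximal connected subgraph that has at least one edge and no cut vertex. The genera of the blocks add up to $g$. Our main result is that the conjecture holds as soon as no block takes too large a share of the genus.

\begin{maintheorem}\label{thm_main}
Let $G$ be a graph of genus $g$, and let $r,d\geq 0$ satisfy $\rho(g,r,d)\geq 0$. If every block of $G$ has genus at most
\begin{equation*}
\frac{1}{3}\max\Big\{\sqrt{g},\ \frac{g}{r+1}\Big\}\ ,
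\end{equation*}
then $G$ has a divisor of degree $d$ and rank at least $r$. In particular, a graph whose blocks have genus at most $\sqrt{g}/3$ satisfies Baker's conjecture for all $r$ and $d$.
\end{maintheorem}

The blocks themselves are arbitrary, and the hypothesis survives any subdivision of the edges, uniform or not. The condition $\rho\geq 0$ cannot be weakened. Indeed, by \cite{CDPR}, a chain of $g$ cycles with suitable integer edge lengths has no divisor of degree $d$ and rank $r$ when $\rho<0$.

We deduce Theorem \ref{thm_main} from a criterion that applies to every graph, and in which a large block is simply credited with part of its genus. We say that $G$ is a \emph{chain} of the connected graphs $H_1,\ldots,H_n$ if it arises from their disjoint union by identifying a vertex of $H_i$ with a vertex of $H_{i+1}$ for each $i<n$.

\begin{maintheorem}\label{thm_criterion}
Let $G$ be a graph of genus $g$ and let $a,b\geq 1$ be integers. Suppose that one of the following holds.
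\begin{enumerate}[(i)]
\item We have $ab\leq \sum_{H}\min\big\{g(H),\lfloor b/3\rfloor\big\}$, where $H$ runs over the blocks of $G$.
\item The graph $G$ is a chain of $H_1,\ldots,H_n$ and $ab\leq\sum_i\min\big\{g(H_i),b\big\}$.
\end{enumerate}
Then $G$ has a divisor of degree $g-1+a-b$ and rank at least $a-1$.
\end{maintheorem}

\begin{remark*}
These results fall short of the full conjecture. For a graph without cut vertices they give nothing beyond Riemann--Roch.
\end{remark*}

\subsection*{Differences of effective divisors}
We never describe the special divisors on an individual block. Apart from Riemann--Roch, the only thing we need to know about a block is the following.

\begin{maintheorem}\label{thm_difference}
Let $G$ be a graph of genus $g$ and let $p,q\geq 0$ be integers with $p+q\geq g$. Then every divisor of degree $p-q$ on $G$ is equivalent to $A-B$, where $A$ and $B$ are effective divisors on $G$ of degrees $p$ and $q$.
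\end{maintheorem}

On an algebraic curve this is the classical surjectivity of the difference map. It says that two translates of loci of effective classes meet when their codimensions add up to at most $g$. The point of Theorem \ref{thm_difference} is that, on a graph, they meet in an integral class.

\subsection*{Further remarks and complements}
The pattern of our construction comes from Cools, Draisma, Payne, and Robeva \cite{CDPR} and from Pflueger \cite{Pflueger_special}, who build special divisors on a chain of cycles by letting each cycle add one box to a Young diagram. The shapes in Section \ref{section_shapes} are lower bounds for Pflueger's Weierstrass partitions. That ranks combine by a min-plus rule at a cut vertex is also known, see Amini--Baker \cite{AminiBaker} and Pflueger \cite{Pflueger_Demazure}. Pflueger and Solomon \cite{PfluegerSolomon} use this rule to study chains that contain banana graphs.

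Theorem \ref{thm_difference} allows an arbitrary block of genus $h$ to add $h$ boxes at once, provided that this imposes no more than two conditions on it. Along a chain we meet this requirement by filling the diagram row by row. At a block with three or more neighbors the same filling may impose too many conditions. In Section \ref{section_admissible} we repair this by starting one row early in one of the branches, and we show that these repairs do not accumulate. No algebraic geometry is used.

\section{Integral Jacobi inversion -- Proof of Theorem \ref{thm_difference}}

We first fix notation, following \cite{BakerNorine} and \cite{MikhalkinZharkov}. We then find a difference of effective divisors on the metric graph by a topological argument, and round it to the vertices.

\subsection{Divisors on finite graphs}\label{section_divisors}
All graphs are finite, connected, and without loops. A \emph{divisor} on $G$ is an integer linear combination of vertices. It is \emph{effective} if its coefficients are non-negative, and its \emph{degree} is their sum. For a function $f\colon V(G)\rightarrow\Z$ we set
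\begin{equation*}
\div_G(f)=\sum_{uw\in E(G)}\big(f(w)-f(u)\big)(u-w)\ .
\end{equation*}
Two divisors are \emph{equivalent}, written $D\sim D'$, if their difference has this form. We call a divisor \emph{winnable} if it is equivalent to an effective one. By definition, $r(D)\geq r$ for an integer $r\geq 0$ means that $D-E$ is winnable for every effective $E$ of degree $r$, and $r(D)=-1$ if $D$ is not winnable.

The Riemann--Roch theorem \cite[Theorem 1.12]{BakerNorine} states that
\begin{equation}\label{eq_RR}
r(D)-r(K_G-D)=\deg D-g+1\ ,
\end{equation}
where $K_G$ is the canonical divisor, of degree $2g-2$. In particular, every divisor of degree at least $g$ is winnable.

\subsection{Differences on the metric graph}
Let $\Gamma$ be the metric graph obtained by giving each edge of $G$ length one. A \emph{rational function} on $\Gamma$ is a continuous piecewise linear function $f\colon \Gamma\rightarrow\R$ with integer slopes. The coefficient of a point $x$ in $\div_\Gamma(f)$ is the sum of the outgoing slopes of $f$ at $x$.

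The tropical Abel--Jacobi theorem \cite[Theorem 6.2]{MikhalkinZharkov} identifies the group $\Pic_0(\Gamma)$ of divisor classes of degree zero with the real torus
\begin{equation*}
\Jac(\Gamma)=\Omega(\Gamma)^\ast/H_1(\Gamma,\Z)
\end{equation*}
of dimension $g$. Here $\Omega(\Gamma)$ is the space of harmonic $1$-forms, and $[x-v]$ corresponds to integration along a path from $v$ to $x$. Thus, for a fixed vertex $v$, the map $x\mapsto[x-v]$ is continuous and induces an isomorphism $H_1(\Gamma,\Z)\rightarrow H_1(\Jac(\Gamma),\Z)$.

\begin{lemma}\label{lemma_metric}
Let $p,q\geq 0$ with $p+q=g$, and let $N$ be a divisor of degree $p-q$ on $\Gamma$. There are effective divisors $A$ and $B$ on $\Gamma$, of degrees $p$ and $q$, and a rational function $f$ such that $N+\div_\Gamma(f)=A-B$.
\end{lemma}

\begin{proof}
If $g=0$, then $\Pic_0(\Gamma)=0$ and we are done. Otherwise choose loops $\gamma_1,\ldots,\gamma_g\colon S^1\rightarrow\Gamma$ that form a basis of $H_1(\Gamma,\Z)$, and consider
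\begin{equation*}
\Phi\colon (S^1)^g\longrightarrow\Jac(\Gamma)\ ,\qquad (t_1,\ldots,t_g)\longmapsto\sum_{i\leq p}\big[\gamma_i(t_i)-v\big]-\sum_{i>p}\big[\gamma_i(t_i)-v\big]\ .
\end{equation*}
This is a continuous map between tori of dimension $g$ that induces an isomorphism on $H_1$. It therefore has degree $\pm1$ and is surjective. A preimage of $[N-(p-q)v]$ provides $A=\sum_{i\leq p}\gamma_i(t_i)$ and $B=\sum_{i>p}\gamma_i(t_i)$.
\end{proof}

\subsection{Rounding}
The next lemma moves $A$ and $B$ to the vertices without changing their degrees.

\begin{lemma}\label{lemma_rounding}
Let $N$ be a divisor on $G$. Suppose that $N+\div_\Gamma(f)=A-B$, where $f$ is a rational function and $A$ and $B$ are effective divisors on $\Gamma$. Define $F\colon V(G)\rightarrow\Z$ by $F(u)=\lfloor f(u)\rfloor$. Then
\begin{equation*}
N+\div_G(F)=A'-B'
\end{equation*}
for effective divisors $A'$ and $B'$ on $G$ with $\deg A'=\deg A$ and $\deg B'=\deg B$.
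\end{lemma}

\begin{proof}
Consider an edge $e$, oriented from $u$ to $w$. Let $p_e$ and $q_e$ be the degrees of the restrictions of $A$ and $B$ to the interior of $e$, and let $\sigma$ be the initial slope of $f$ on $e$. At an interior point $x$ the slope jumps by $A(x)-B(x)$. So all slopes of $f$ on $e$ lie in the interval $[\sigma-q_e,\sigma+p_e]$, and the last one is $\sigma+p_e-q_e$.

Since $e$ has length one, $f(w)-f(u)$ lies in the same interval. Its endpoints are integers, so it also contains $F(w)-F(u)$. We may therefore write
\begin{equation*}
F(w)-F(u)=\sigma+k-l\qquad\textrm{with integers } 0\leq k\leq p_e \textrm{ and } 0\leq l\leq q_e\ .
\end{equation*}
The contribution of $e$ to the part of $\div_\Gamma(f)$ supported on the vertices is $\sigma u-(\sigma+p_e-q_e)w$. Its contribution to $\div_G(F)$ is $(\sigma+k-l)(u-w)$. The second exceeds the first by $A_e-B_e$, where
\begin{equation*}
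A_e=ku+(p_e-k)w\qquad\textrm{and}\qquad B_e=lu+(q_e-l)w
\end{equation*}
are effective of degrees $p_e$ and $q_e$. Summing over all edges, we obtain the claim with $A'=A|_{V(G)}+\sum_eA_e$ and $B'=B|_{V(G)}+\sum_eB_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_difference}]
Let $N$ have degree $p-q$. Choose $0\leq p'\leq p$ and $0\leq q'\leq q$ with $p'+q'=g$, and a vertex $v$. By Lemmas \ref{lemma_metric} and \ref{lemma_rounding}, there are effective divisors $A'$ and $B'$ on $G$ of degrees $p'$ and $q'$ with
\begin{equation*}
N-(p-p')v+(q-q')v\sim A'-B'\ .
\end{equation*}
Take $A=A'+(p-p')v$ and $B=B'+(q-q')v$.
\end{proof}

\section{Shapes of rooted graphs}\label{section_shapes}

In this section we reduce the construction of special divisors on a graph with cut vertices to a numerical problem about partitions.

\subsection{Shapes}
A \emph{shape} is a sequence $\lambda=(\lambda_0\geq\lambda_1\geq\cdots)$ of non-negative integers that is eventually zero. Note that the indices start at $0$. The \emph{size} of $\lambda$ is $\sum_e\lambda_e$. We omit trailing zeros and abbreviate $q$ consecutive entries equal to $b$ by $b^q$.

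\begin{definition}\label{def_carries}
Let $G$ be a graph of genus $g$ and $v$ a vertex. The rooted graph $(G,v)$ \emph{carries} the shape $\lambda$ if there is a divisor $D$ of degree $g$ such that
\begin{equation*}
D+(e-\lambda_e)v-E
\end{equation*}
is winnable for every $e\geq 0$ and every effective divisor $E$ of degree $e$. We then call $D$ a \emph{witness} for $\lambda$.
\end{definition}

The displayed divisor has degree $g-\lambda_e$, so every rooted graph carries the zero shape. We are ultimately interested in rectangles.

\begin{lemma}\label{lemma_rectangle}
If $(G,v)$ carries $(b^a)$ with $a\geq 1$, then $G$ has a divisor of degree $g-1+a-b$ and rank at least $a-1$.
\end{lemma}

\begin{proof}
Let $D$ be a witness. The case $e=a-1$ of Definition \ref{def_carries} says that $D+(a-1-b)v$ has rank at least $a-1$.
\end{proof}

\subsection{Deficient tuples}
Fix shapes $\lambda^1,\ldots,\lambda^m$ and $\lambda$. For a tuple $\bfe=(e_1,\ldots,e_m)$ of non-negative integers, set
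\begin{equation*}
|\bfe|=\sum_je_j\ ,\qquad S(\bfe)=\sum_j\lambda^j_{e_j}\ ,\qquad\textrm{and}\qquad\delta(\bfe)=\lambda_{|\bfe|}-S(\bfe)\ .
\end{equation*}
We say that $\bfe$ is \emph{deficient} if its \emph{deficit} $\delta(\bfe)$ is positive.

\begin{definition}\label{def_reach}
Let $h\geq 0$. The shapes $\lambda^1,\ldots,\lambda^m$ \emph{reach $\lambda$ with $h$ boxes} if
\begin{enumerate}[(R1)]
\item there are at most two deficient tuples, and their deficits add up to at most $h$, and
\item every deficient tuple $\bfe$ satisfies $S(\bfe)\geq\lambda_{|\bfe|+1}$.
\end{enumerate}
\end{definition}

The inequality in (R2) holds automatically for tuples that are not deficient. Rows of maximal length play no role in this definition:

\begin{lemma}\label{lemma_fullrows}
Suppose that $\mu^1,\ldots,\mu^m$ reach $\mu$ with $h$ boxes, and that all entries of these shapes are at most $b$. Let $q_1,\ldots,q_m\geq 0$ and $Q=\sum_jq_j$. Then the shapes $\lambda^j=(b^{q_j},\mu^j)$ reach $\lambda=(b^Q,\mu)$ with $h$ boxes.
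\end{lemma}

\begin{proof}
If $e_j<q_j$ for some $j$, then $S(\bfe)\geq b$ and $\bfe$ is not deficient. The remaining tuples correspond, by subtracting $(q_1,\ldots,q_m)$, to the tuples for $\mu^1,\ldots,\mu^m$ and $\mu$. This correspondence preserves all the quantities in Definition \ref{def_reach}.
\end{proof}

\subsection{Gluing}
We now turn Definition \ref{def_reach} into a construction of divisors.

\begin{proposition}\label{prop_gluing}
Let $H$ be a graph with vertices $v,x_1,\ldots,x_m$, not necessarily distinct. Let $G$ be obtained from the disjoint union of $H$ and rooted graphs $G_1,\ldots,G_m$ by identifying the root of $G_j$ with $x_j$. Suppose that $(G_j,x_j)$ carries $\lambda^j$ for all $j$, and that $\lambda^1,\ldots,\lambda^m$ reach $\lambda$ with $h\leq g(H)$ boxes. Then $(G,v)$ carries $\lambda$.
\end{proposition}

\begin{proof}
A function on the vertices of one of the subgraphs $H,G_1,\ldots,G_m$ extends to a function on $V(G)$ that is constant along all edges outside that subgraph. So divisors that are equivalent on one of these subgraphs are equivalent on $G$.

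Let $D_j$ be a witness for $\lambda^j$. We look for a witness for $\lambda$ of the form $D=D_0+\sum_jD_j$, where $D_0$ is a divisor of degree $g(H)$ on $H$. Such a divisor has degree $g(G)$.

Let $E$ be an effective divisor of degree $e$ on $G$. Write $E=E_0+\sum_jE_j$ with $E_0$ effective on $H$ and $E_j$ effective on $G_j$. Put $e_j=\deg E_j$ and $\bfe=(e_1,\ldots,e_m)$, so that $e=e_0+|\bfe|$. We have
\begin{equation*}
D+(e-\lambda_e)v-E=\sum_{j=1}^m\Big(D_j+(e_j-\lambda^j_{e_j})x_j-E_j\Big)+\Big(D_0+M(\bfe,e)-E_0\Big)\ ,
\end{equation*}
where
\begin{equation*}
M(\bfe,e)=(e-\lambda_e)v+\sum_{j=1}^m(\lambda^j_{e_j}-e_j)x_j\ .
\end{equation*}
Each term of the first sum is winnable by the choice of $D_j$. It is therefore enough that
\begin{equation}\label{eq_central}
D_0+M(\bfe,e)-E_0
\end{equation}
be winnable on $H$. This divisor has degree $g(H)+S(\bfe)-\lambda_e$.

If $e_0\geq 1$, then $\lambda_e\leq\lambda_{|\bfe|+1}\leq S(\bfe)$ by (R2). If $e_0=0$ and $\bfe$ is not deficient, then again $\lambda_e\leq S(\bfe)$. In both cases \eqref{eq_central} has degree at least $g(H)$ and is winnable, whatever the choice of $D_0$.

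It remains to choose $D_0$ so that $D_0+M(\bfe,|\bfe|)$ is winnable for each deficient $\bfe$. Note that $M(\bfe,|\bfe|)$ has degree $-\delta(\bfe)$. If no tuple is deficient, any $D_0$ will do. If exactly one tuple $\bfe$ is deficient, take $D_0=A-M(\bfe,|\bfe|)$ for an effective divisor $A$ of degree $g(H)-\delta(\bfe)\geq 0$.

Suppose finally that there are two, with deficits $\delta_1,\delta_2$ and associated divisors $M_1,M_2$. By (R1), the integers $p=g(H)-\delta_1$ and $q=g(H)-\delta_2$ are non-negative and satisfy $p+q\geq g(H)$. Since $M_1-M_2$ has degree $p-q$, Theorem \ref{thm_difference} gives effective divisors $A$ and $B$ on $H$ of degrees $p$ and $q$ with $M_1-M_2\sim A-B$. Then $D_0=A-M_1$ has degree $g(H)$, and we have $D_0+M_1=A$ and $D_0+M_2\sim B$.
\end{proof}

\section{Filling a rectangle}\label{section_admissible}

Having reduced the problem to shapes, we now solve it, first for one branch and then for any number of branches. We fix an integer $b\geq 1$.

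\subsection{One branch}
The \emph{standard shape} of size $w$ is $(b^q,x)$, where $w=qb+x$ and $0\leq x<b$.

\begin{lemma}\label{lemma_onebranch}
If $0\leq h\leq b$, then the standard shape of size $w$ reaches the standard shape $\lambda$ of size $w+h$ with $h$ boxes.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_fullrows} we may assume that $w<b$. If $w+h<b$, then $\lambda=(w+h)$. Only the tuple $(0)$ can be deficient, its deficit is $h$, and $\lambda_1=0$.

If $w+h\geq b$, then $\lambda=(b,w+h-b)$. Only $(0)$ and $(1)$ can be deficient. Their deficits $b-w$ and $w+h-b$ are non-negative and add up to $h$. Condition (R2) holds because $w\geq w+h-b=\lambda_1$ and $\lambda_2=0$.
\end{proof}

With several branches, standard shapes no longer suffice.

\begin{example}\label{ex_threebranches}
Let $b=9$, $h=3$, and $\lambda=(9,9,9)$. For the standard shapes $(8),(8),(8)$, the three tuples $(1,1,0)$, $(1,0,1)$, and $(0,1,1)$ are all deficient, so (R1) fails. If we replace the third shape by $(7,1)$, then the only deficient tuple is $(1,1,0)$, with deficit $2$. Thus $(8),(8),(7,1)$ reach $\lambda$ with $3$ boxes.
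\end{example}

\subsection{Several branches}
From now on fix an integer $\beta\geq 1$ with $b\geq 3\beta$. We need a family of shapes that contains the modification in Example \ref{ex_threebranches} and is stable under the induction.

\begin{definition}\label{def_admissible}
A shape is \emph{admissible} if it has the form $(b^q,x,y)$, where $q,x,y\geq 0$ and $x+y<b$, and where either $y=0$ or $x\geq b-\beta$.
\end{definition}

If $y>0$, these conditions give $y<\beta$ and hence
\begin{equation}\label{eq_gap}
x-y>b-2\beta\geq\beta\ .
\end{equation}
In particular, every triple $(q,x,y)$ as in the definition does define a shape. Standard shapes are admissible, and an admissible shape of size $w$ has $q=\lfloor w/b\rfloor$.

\begin{proposition}\label{prop_numerical}
Let $0\leq h\leq\beta$ and $w_1,\ldots,w_m\geq 0$ be integers, and let $\lambda$ be an admissible shape of size $h+\sum_jw_j$. Then there are admissible shapes $\lambda^j$ of size $w_j$ that reach $\lambda$ with $h$ boxes.
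\end{proposition}

\begin{proof}
The shape $\lambda$ has at least $\sum_j\lfloor w_j/b\rfloor$ entries equal to $b$, and adding or removing such entries preserves admissibility. By Lemma \ref{lemma_fullrows}, and after reordering, we may thus assume that
\begin{equation*}
b>w_1\geq w_2\geq\cdots\geq w_m\ .
\end{equation*}
We may also append as many zeros to this list as we like. Indeed, the corresponding shapes are zero, and (R1) and (R2) for the longer list imply the same conditions for the original one.

Write $\lambda=(b^q,x,y)$. If $q=y=0$, take $\lambda^j=(w_j)$. Only the zero tuple can be deficient, its deficit is $h$, and $\lambda_1=0$. So we are done in this case.

In every other case we can write $\lambda=(b^p,X,Y)$ with $p,Y\geq 0$ and
\begin{equation}\label{eq_XY}
Y+\beta\leq X\leq b\ ,\qquad\textrm{and}\qquad X\geq b-\beta\ \textrm{ if }\ Y>0\ .
\end{equation}
Namely, if $y>0$ or $x\geq\beta$, take $(p,X,Y)=(q,x,y)$ and use \eqref{eq_gap}. Otherwise $y=0$, $x<\beta$, and $q\geq 1$, and we take $(p,X,Y)=(q-1,b,x)$.

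Assume that $m\geq p+2$, and set
\begin{equation*}
s=\sum_{j\geq p+2}w_j\qquad\textrm{and}\qquad t=\sum_{j\leq p}(b-w_j)\ .
\end{equation*}
Both numbers are non-negative. Comparing sizes, we find
\begin{equation}\label{eq_size}
w_{p+1}+s+h=X+Y+t\ ,
\end{equation}
and the definition of $t$ gives
\begin{equation}\label{eq_t}
w_p+t\geq b\qquad\textrm{if }p\geq 1\ .
\end{equation}
Now put
\begin{equation*}
z=\max\big\{0,\ Y-s-h,\ X-w_p-s\big\}\ ,
\end{equation*}
where the last entry is omitted if $p=0$. We claim that the shapes
\begin{equation*}
\lambda^{p+1}=(w_{p+1}-z,\,z)\qquad\textrm{and}\qquad\lambda^j=(w_j)\ \textrm{ for } j\neq p+1
\end{equation*}
have the required properties.

\smallskip
\emph{Step 1: The shapes are admissible.} Only $\lambda^{p+1}$ with $z>0$ needs an argument. If $z=Y-s-h$, then $Y>0$, and \eqref{eq_size} and \eqref{eq_XY} give $w_{p+1}-z=X+t\geq b-\beta$. If $z=X-w_p-s$, then \eqref{eq_size} and \eqref{eq_t} give $w_{p+1}-z=Y+t+w_p-h\geq b-\beta$. So $\lambda^{p+1}$ is admissible. Since the $w_j$ are non-increasing, we have also shown that
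\begin{equation}\label{eq_large}
\lambda^j_0\geq b-\beta\quad\textrm{for all } j\leq p+1\ ,\qquad\textrm{provided that } z>0\ .
\end{equation}

\smallskip
\emph{Step 2: Two distinguished tuples.} Let $\bfu=(1^p,0,\ldots,0)$ and $\bfu'=(1^{p+1},0,\ldots,0)$. Then $S(\bfu)=w_{p+1}-z+s$ and $S(\bfu')=z+s$. Using \eqref{eq_size}, we obtain
\begin{equation*}
\delta(\bfu)=h-Y-t+z\qquad\textrm{and}\qquad\delta(\bfu')=Y-z-s\ .
\end{equation*}
Each of the numbers in the definition of $z$ is at most $Y+t$, the last one by \eqref{eq_t}. Hence $\delta(\bfu)\leq h$. From $z\geq Y-s-h$ we get $\delta(\bfu')\leq h$. Moreover, $\delta(\bfu)+\delta(\bfu')=h-t-s\leq h$. So whichever of these two tuples are deficient, their deficits add up to at most $h$. They also satisfy (R2), because
\begin{equation*}
S(\bfu)\geq X-h\geq Y=\lambda_{p+1}\qquad\textrm{and}\qquad S(\bfu')\geq 0=\lambda_{p+2}\ .
\end{equation*}

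It remains to show that no tuple $\bfe\neq\bfu,\bfu'$ is deficient. We may assume that $|\bfe|\leq p+1$, since otherwise $\lambda_{|\bfe|}=0$.

\smallskip
\emph{Step 3: The other tuples, when $z>0$.} As $\bfe\neq\bfu'$, at least one of $e_1,\ldots,e_{p+1}$ vanishes. If two of them vanish, then $S(\bfe)\geq 2(b-\beta)\geq b$ by \eqref{eq_large}. Suppose that exactly one of them, say $e_j$, vanishes. Then $|\bfe|\geq p$.
\begin{itemize}
\item If $|\bfe|=p+1$, then $S(\bfe)\geq b-\beta\geq Y$ by \eqref{eq_large} and \eqref{eq_XY}.
\item If $|\bfe|=p$, then $e_k=1$ for all other $k\leq p+1$, and $e_k=0$ for $k\geq p+2$. Since $\bfe\neq\bfu$, we have $j\leq p$. Therefore $S(\bfe)=w_j+z+s\geq w_p+z+s\geq X$ by the definition of $z$.
\end{itemize}

\smallskip
\emph{Step 4: The other tuples, when $z=0$.} Let $J$ be the set of indices with $e_j>0$. Then $|J|\leq|\bfe|$ and $S(\bfe)=\sum_{j\notin J}w_j$.
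\begin{itemize}
\item If $|\bfe|\leq p-1$, then \eqref{eq_size}, \eqref{eq_t}, and $X\geq\beta\geq h$ give
\begin{equation*}
S(\bfe)\geq w_p+w_{p+1}+s=w_p+t+X+Y-h\geq b\ .
\end{equation*}
\item If $|\bfe|=p$, then $p\geq 1$ and $J$ misses an index in $\{1,\ldots,p\}$, because $\bfe\neq\bfu$. Hence $\sum_{j\in J}w_j\leq w_1+\cdots+w_{p-1}+w_{p+1}$, and so $S(\bfe)\geq w_p+s$. This is at least $X$, since $z=0$.
\item If $|\bfe|=p+1$, then $J$ misses an index in $\{1,\ldots,p+1\}$, because $\bfe\neq\bfu'$. In the same way we get $S(\bfe)\geq w_{p+1}+s-w_{p+2}$. Now $w_{p+2}$ is bounded above by both $w_{p+1}$ and $s$. So, by \eqref{eq_size} and \eqref{eq_XY},
\begin{equation*}
S(\bfe)\geq\frac{w_{p+1}+s}{2}\geq\frac{X+Y-h}{2}\geq Y\ .
\end{equation*}
\end{itemize}
In all cases $S(\bfe)\geq\lambda_{|\bfe|}$, which completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm_main} and \ref{thm_criterion}}

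\subsection{Induction over the blocks}
The following pointed statement combines the two previous sections.

\begin{proposition}\label{prop_induction}
Let $\beta\geq 1$ and $b\geq 3\beta$. Assign to every block $H$ of a graph $G$ an integer weight $h(H)$ with $0\leq h(H)\leq\min\{g(H),\beta\}$. Then, for every vertex $v$, the rooted graph $(G,v)$ carries every admissible shape $\lambda$ of size $\sum_Hh(H)$.
\end{proposition}

\begin{proof}
We use induction on the number of blocks. If there are none, then $\lambda=0$. Otherwise let $H$ be a block containing $v$, with vertices $x_1,\ldots,x_m$. Since $H$ is a block, deleting its edges from $G$ leaves exactly $m$ connected components $G_1,\ldots,G_m$, with $x_j\in G_j$. Their blocks are the blocks of $G$ other than $H$. Let $w_j$ be the total weight of the blocks of $G_j$.

By Proposition \ref{prop_numerical}, there are admissible shapes $\lambda^j$ of size $w_j$ that reach $\lambda$ with $h(H)$ boxes. By induction $(G_j,x_j)$ carries $\lambda^j$. So $(G,v)$ carries $\lambda$ by Proposition \ref{prop_gluing}.
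\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
By Lemma \ref{lemma_rectangle}, it is enough to show that $(G,v)$ carries $(b^a)$ for some vertex $v$.

In case (i), put $\beta=\lfloor b/3\rfloor$. The hypothesis forces $\beta\geq 1$ and allows us to choose weights $0\leq h(H)\leq\min\{g(H),\beta\}$ that add up to $ab$. Since $(b^a)$ is admissible, Proposition \ref{prop_induction} applies.

In case (ii), choose integers $0\leq h_i\leq\min\{g(H_i),b\}$ that add up to $ab$. For $i<n$ let $v_i$ be the vertex at which $H_i$ is joined to $H_{i+1}$. Let $v_0$ and $v_n$ be arbitrary vertices of $H_1$ and $H_n$. The graph consisting of $v_0$ alone carries the zero shape. By induction on $i$, Lemma \ref{lemma_onebranch} and Proposition \ref{prop_gluing} show that $(H_1\cup\cdots\cup H_i,v_i)$ carries the standard shape of size $h_1+\cdots+h_i$. For $i=n$ this shape is $(b^a)$.
\end{proof}

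\subsection{The Brill--Noether bound}
We conclude with the proof of the main result.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $a=r+1$ and $b=g-d+r$, so that $d=g-1+a-b$ and $ab\leq g$. If $b\leq 0$, then every divisor of degree $d$ has rank at least $r$ by \eqref{eq_RR}. So assume that $b\geq 1$. Let $\beta$ be the largest genus of a block of $G$.

Suppose first that $3\beta\leq g/a$. The integer $b'=\lfloor g/a\rfloor$ then satisfies $b'\geq b$ and $\lfloor b'/3\rfloor\geq\beta$. Consequently
\begin{equation*}
ab'\leq g=\sum_Hg(H)=\sum_H\min\big\{g(H),\lfloor b'/3\rfloor\big\}\ .
\end{equation*}
Theorem \ref{thm_criterion} (i) gives a divisor of degree $g-1+a-b'$ and rank at least $a-1$. Adding an effective divisor of degree $b'-b$, we obtain one of degree $d$ and rank at least $r$.

Now suppose that $3\beta>g/a$. By hypothesis we then have $3\beta\leq\sqrt{g}$. Hence $b\leq g/a<\sqrt{g}$, and so $3\beta\leq g/b$. The previous paragraph, with the roles of $a$ and $b$ exchanged, gives a divisor $D$ of degree $g-1+b-a$ and rank at least $b-1$. By \eqref{eq_RR}, the divisor $K_G-D$ has degree $d$ and rank at least $a-1=r$.
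\end{proof}

\end{document}
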